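\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HFKa}{\widehat{HFK}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Seifert circles and Fox's conjecture for alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozsv\'ath and Szab\'o showed that the ranks of the knot Floer homology groups of an alternating knot are the absolute values of its Alexander coefficients. Fox conjectured that these numbers form a trapezoidal sequence, and Stoimenow that they form a log-concave one. We prove both conjectures for every alternating knot whose Seifert circles are short compared with its genus $g$. If each circle has at most $\ell$ crossings on either side, it suffices that $g\geq \ell^A$, where $A$ is an absolute constant. The proof uses a refinement of Crowell's state sum with one variable for each Seifert circle. For every alternating link, we show that the coefficients of this refinement are mixed volumes, so that it is a denormalized Lorentzian polynomial. The two conjectures remain open in general.
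\end{abstract}

\maketitle

\section{Introduction}

In~\cite{OS}, Ozsv\'ath and Szab\'o determined the knot Floer homology of an alternating knot $K$. If $\Delta_K(T)=a_0+\sum_{i=1}^g a_i(T^i+T^{-i})$, then $\HFKa(S^3,K,i)$ is free of rank $|a_i|$ and lies in a single degree, given by $i$ and the signature. This leaves the question of which sequences of ranks occur. Fox~\cite{Fox} conjectured that the sequence $|a_g|,\dots,|a_0|,\dots,|a_g|$ is \emph{trapezoidal}: it increases strictly, is then constant, and then decreases strictly. Stoimenow~\cite{StoNewton} made the stronger conjecture that it is log-concave.

Fox's conjecture is known for two-bridge knots~\cite{Hartley}, for a large class of algebraic knots~\cite{MurAlg}, in genus two~\cite{OS}, and in genus at most four~\cite{StoGenus}. Log-concavity is known for two-bridge knots~\cite{Banfield} and for special alternating links~\cite{HMV}, see also~\cite{GY}. Azarpendar, Juh\'asz and K\'alm\'an~\cite{AJK} proved Fox's conjecture for diagrammatic plumbings of special alternating links, and for diagrams with a coherent twist region longer than about the genus. Four-strand Turk's head links are treated in~\cite{Saurabh}.

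The purpose of this paper is to prove both conjectures when the Seifert circles are short compared with the genus. No condition is placed on how the circles are nested or joined. The method does not reach the full conjecture.

All diagrams will be oriented, connected and alternating, and will lie in $S^2$. If $D$ has $n$ crossings and $s$ Seifert circles, we put $d=n-s+1$. By theorems of Crowell and Murasugi~\cite{Crowell,MurGenus}, the one-variable Alexander polynomial, evaluated at $-t$, agrees up to a factor $\pm t^j$ with a polynomial
\[
F(t)=F_D(t)=c_0+c_1t+\dots+c_dt^d,\qquad c_k=c_{d-k}\geq 0,\quad c_0\geq 1 .
\]
For a knot, $d=2g$ and $c_{g\pm i}=|a_i|$.

\subsection{States and Seifert circles}

Let $\Gamma$ be the four-valent graph underlying a diagram $D$ with $n\geq1$. Direct each edge of $\Gamma$ from the end at which it passes under to the end at which it passes over. This is not the orientation of the link. The words ``left'' and ``right'' will always refer to the orientation of the link.

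Number the regions of $D$ so that the number goes up by one whenever we cross the link from right to left. The regions immediately to the right of a Seifert circle $C$ all have the same number, which we call the \emph{level} $h(C)$. Each Seifert circle is a directed cycle in $\Gamma$, and we write $|C|$ for its length.

\begin{defn}
Fix a crossing $o$, the \emph{root}. A \emph{state} is a spanning tree $T$ of $\Gamma$ all of whose edges are directed towards $o$. For each Seifert circle $C$, let $\alpha_C(T)=|C|-1-|T\cap C|$, where $|T\cap C|$ counts common edges. Put
\[
P_D(x)=\sum_T\prod_C x_C^{\alpha_C(T)} .
\]
\end{defn}

These states are Crowell's~\cite{Crowell}. The polynomial $P_D$ is homogeneous of degree $d$. Each edge of $\Gamma$ is a cochain, and we let $Q_C\subset H^1(\Gamma;\R)$ be the convex hull of the classes of the edges of $C$. Let $V\subset H^1(\Gamma;\R)$ consist of the classes that vanish on every Seifert circle. This space has dimension $d$, and each $Q_C$ lies in a translate of it. We normalize volume so that the integral lattice of $V$ has covolume one.

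\begin{theorem}\label{thm:Volume}
For every diagram $D$ with at least one crossing, and all $x_C>0$,
\[
\vol\Big(\sum_C x_CQ_C\Big)=\sum_T\prod_C\frac{x_C^{\alpha_C(T)}}{\alpha_C(T)!}.
\]
Thus $P_D$ does not depend on the root, and its coefficients are $d!$ times the mixed volumes of the $Q_C$. The substitution $x_C=t^{-h(C)}$ takes $P_D$ to $F_D(t)$, up to a power of $t$.
\end{theorem}

Volume polynomials of convex bodies are Lorentzian~\cite{BH}, so $P_D$ is denormalized Lorentzian. For special alternating diagrams, a refinement with this property was found by Hafner, M\'esz\'aros and Vidinas~\cite{HMV}, also by counting the edges of Crowell's trees on Seifert circles. A different mixed volume formula for such diagrams is due to Gao and Yuan~\cite{GY}. The refinements proposed for non-special diagrams in~\cite{AJK} and~\cite{Boninger} are not always denormalized Lorentzian.

A special diagram has only two levels, so the substitution in Theorem~\ref{thm:Volume} merely identifies variables, and log-concavity follows as in~\cite{HMV}. With three or more levels the substitution is not linear, and we need other information about $F$.

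Recall that the \emph{Seifert graph} has a vertex for each Seifert circle and an edge for each crossing. It is bipartite. Its \emph{blocks} are its maximal connected subgraphs without cut vertices.

\begin{defn}
The \emph{valence} $\ell(D)$ is the least integer $\ell\geq 2$ such that each Seifert circle has at most $\ell$ crossings attached to each of its sides. The \emph{block valence} $\ell_0(D)$ is the least integer $\ell_0\geq2$ with the following property: in each block, one of the two color classes consists of vertices of degree at most $\ell_0$ in that block.
\end{defn}

A block lies on one side of each of its circles, so $\ell_0(D)\leq\ell(D)$.

\begin{theorem}\label{thm:Zeros}
If $D$ has valence at most $\ell$ and block valence at most $\ell_0$, then every zero $\zeta$ of $F_D$ satisfies
\[
|\arg\zeta|\geq \frac{2\pi}{\ell_0}\qquad\text{and}\qquad \frac1{9\ell^2}\leq|\zeta|\leq 9\ell^2 .
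\]
\end{theorem}

The first bound is attained by the $(2,\ell_0)$ torus link. For earlier results on zeros, including real-rootedness for various families of alternating links, see~\cite{LM,HM,HL}.

\subsection{Log-concavity for alternating knots}

Our main result is the following.

\begin{theorem}\label{thm:Main}
There is an absolute constant $A$ with the following property. If a knot of genus $g$ has an alternating diagram of valence at most $\ell$, and $g\geq\ell^A$, then
\[
c_k^2>c_{k-1}c_{k+1}\qquad\text{for all } 0<k<2g .
\]
\end{theorem}

The strict inequalities require some hypothesis, since all coefficients of the $(2,2g+1)$ torus knot have absolute value one. The constant $A$ is effective, but the value given by the proof is large.

It is a familiar principle that a zero-free region about the positive axis leads to Gaussian coefficients, see~\cite{LPRS,MS}. Such a region does not by itself give unimodality, as $(1+t^2)^g$ shows. The main work is to prove that $|F(t)|$ is exponentially smaller than $F(|t|)$ away from the positive axis. To do so, we use the freedom to move the root to show that $F$ grows exponentially fast along $(0,1]$. We then follow the knot to show that few states have few leaves. Finally, mutually non-adjacent leaves contribute independent factors $1+t$.

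\subsection{Applications}

\begin{cor}\label{cor:HFK}
Under the hypotheses of Theorem~\ref{thm:Main},
\[
\rk\HFKa(S^3,K,0)>\rk\HFKa(S^3,K,1)>\dots>\rk\HFKa(S^3,K,g).
\]
In particular, in any alternating diagram of a counterexample to Fox's or Stoimenow's conjecture, some Seifert circle has more than $g^{1/A}$ crossings on one side.
\end{cor}

Since the largest coefficient is unique, these knots also satisfy the conjecture of Hirasawa and Murasugi~\cite{HM} that the constant part of the trapezoid has at most $|\sigma(K)|+1$ terms.

\begin{cor}\label{cor:Braids}
Let $K$ be a knot which is the closure of an alternating braid on more than $2\ell^A$ strands. If each generator occurs at least twice and at most $\ell$ times, then the absolute values of the coefficients of $\Delta_K$ are strictly log-concave.
\end{cor}

For small block valence, no assumption on the genus or on the lengths of the circles is needed.

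\begin{cor}\label{cor:Three}
If $\ell_0(D)\leq3$, then $c_0,\dots,c_d$ is a positive log-concave sequence.
\end{cor}

This applies, for instance, to every alternating diagram which is a Murasugi sum of standard diagrams of Hopf links and trefoils.

\subsection{Alternating links}

Theorems~\ref{thm:Volume} and~\ref{thm:Zeros} and Corollary~\ref{cor:Three} hold for any number of components. In Section~\ref{sec:Links} we extend Theorem~\ref{thm:Main} to links with not too many components. We also prove unimodality for all links with at least two components and block valence at most four.

\section{Proofs of Theorems~\ref{thm:Volume} and~\ref{thm:Zeros}}

\subsection{Crowell's formula}

A crossing $v$ lies on two Seifert circles, whose levels are consecutive integers $h(v)$ and $h(v)+1$. We call them its \emph{lower} and \emph{upper} circles. The crossing is attached to the left side of its lower circle and to the right side of its upper circle. We write $L(C)$ and $R(C)$ for the sets of crossings attached to the left and right sides of $C$.

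The oriented smoothing at $v$ joins each half of the under-strand to a half of the over-strand. This is why Seifert circles are directed cycles. The two edges leaving $v$ are the \emph{lower edge} $v\to v^-$ and the \emph{upper edge} $v\to v^+$, named after the circles containing them. Since $\Gamma$ is connected and is a union of directed cycles, it is strongly connected.

The overpasses of $D$ correspond to its crossings, and the upper edge at $v$ lies to the left of the over-strand. So the Alexander matrix of the Wirtinger presentation, evaluated at $-t$, is the operator
\[
(\Lambda f)(v)=\big(f(v)-f(v^-)\big)+t\big(f(v)-f(v^+)\big)
\]
on functions on the crossings. Delete the row and column of $o$. The determinant of what remains is the Alexander polynomial at $-t$, up to a unit. The matrix-tree theorem now gives Crowell's formula~\cite{Crowell}
\begin{equation}\label{eq:Crowell}
\sum_T t^{u(T)}=t^jF(t),
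\end{equation}
where $u(T)$ is the number of upper edges in $T$, and $j$ depends on the root.

\subsection{Mixed volumes}

\begin{proof}[Proof of Theorem~\ref{thm:Volume}]
The polytope $\sum x_CQ_C$ is the image in $H^1(\Gamma;\R)$ of the set $X$ of cochains $\lambda\geq0$ whose sum along each $C$ is $x_C$. For a state $T$, let $X_T\subset X$ be the face on which $\lambda$ vanishes along $T$. It is a product of dilated standard simplices, with dimensions $\alpha_C(T)$ and dilation factors $x_C$.

We claim that $\bigcup_TX_T$ maps bijectively onto $\sum x_CQ_C$. Given $\lambda\in X$, regard its values as lengths, and let $\phi(v)$ be the length of a shortest directed path from $v$ to $o$. For an edge $e$ from $v$ to $w$, put
\[
\lambda'(e)=\lambda(e)+\phi(w)-\phi(v).
\]
Then $\lambda'\in X$, and $\lambda'$ vanishes on a tree of shortest paths. This proves surjectivity. Conversely, suppose that the same formula, for some function $\phi$ with $\phi(o)=0$, defines a point $\lambda'$ of some $X_T$. All $\lambda'$-distances to $o$ are then zero, so $\phi$ is the $\lambda$-distance to $o$. This proves injectivity.

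Two distinct faces $X_T$ meet in a proper face of each, if at all. The integral cochains vanishing on a spanning tree map isomorphically to $H^1(\Gamma;\Z)$. Hence the image of $X_T$ has volume $\prod_C x_C^{\alpha_C(T)}/\alpha_C(T)!$, and the volume formula follows. Its left side does not involve the root.

The last assertion follows from~\eqref{eq:Crowell} and the identity
\[
\sum_Ch(C)\,|T\cap C|=u(T)+\sum_{v\neq o}h(v).\qedhere
\]
\end{proof}

\subsection{The zeros}

Let $C$ be a cyclically ordered set with $k$ elements. For a complex function $f$ on $C$, put $\nabla f(v)=f(v)-f(v')$, where $v'$ follows $v$. Every function $u$ with sum zero has the form $\nabla f$. If $w$ also has sum zero, then
\[
B(u,w)=\sum_{v\in C}f(v)\overline{w(v)}
\]
does not depend on the choice of $f$. It is unchanged if we delete from $C$ points at which both $u$ and $w$ vanish.

\begin{lemma}\label{lemma:Cycle}
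For functions $u$ and $w$ with sum zero, the following hold.
\begin{enumerate}
\item $B(u,w)+\overline{B(w,u)}=\langle u,w\rangle$. In particular $\re B(u,u)=\frac12\|u\|^2$.
\item $|B(u,w)|\leq\frac k4\|u\|\,\|w\|$.
\item If $u\neq0$ is supported on at most $m$ points, then $|\arg B(u,u)|\leq\frac\pi2-\frac\pi m$.
\item If $u$ and $w$ are supported on disjoint arcs of $C$, then $B(u,w)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On functions with sum zero, $\nabla^{-1}$ is a normal operator with eigenvalues
\[
\frac1{1-e^{2\pi ij/k}}=\frac12+\frac i2\cot\frac{\pi j}k,\qquad 0<j<k .
\]
These have real part $\frac12$, modulus at most $1/(2\sin\frac\pi k)\leq\frac k4$, and argument at most $\frac\pi2-\frac\pi k$ in absolute value. This gives (1) and (2). It gives (3) after we delete the points outside the support of $u$. In (4), the function $f$ is constant on the support of $w$.
\end{proof}

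We apply this to the crossings on a Seifert circle $C$, ordered by the direction of $\Gamma$, and write $\nabla_C$ and $B_C$.

\begin{proof}[Proof of Theorem~\ref{thm:Zeros}]
Let $t=re^{i\varphi}$ be a zero of $F$, with $r>0$ and $|\varphi|\leq\pi$. There is a non-zero function $f$ with $f(o)=0$ such that $\Lambda f$ vanishes away from $o$. It vanishes at $o$ too, because
\[
\sum_vt^{h(v)}(\Lambda f)(v)=\sum_Ct^{h(C)}\sum_{v\in C}\nabla_Cf(v)=0 .
\]
Put $z(v)=f(v)-f(v^+)$, so that $f(v)-f(v^-)=-tz(v)$. As $f$ is not constant, $z\neq0$. Let $u_C$ and $w_C$ be the restrictions of $z$ to $R(C)$ and $L(C)$, extended by zero to $C$. Then
\begin{equation}\label{eq:Gradient}
\nabla_Cf=u_C-tw_C .
\end{equation}

Direct the edges of the Seifert graph from lower circle to upper circle. Summing~\eqref{eq:Gradient} over $C$ shows that $v\mapsto t^{h(v)}z(v)$ is a one-cycle in this graph. Its restriction to each block is therefore a one-cycle. A block lies in a single complementary region of the Seifert circles. So $h(v)$ is constant on it, and its color classes are its lower circles and its upper circles. It follows that $z$ has sum zero over the crossings of any one block on any one circle. In particular, $u_C$ and $w_C$ have sum zero.

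We now compute $\sum_vr^{h(v)}f(v)\overline{z(v)}$ twice, grouping the crossings first by upper circle and then by lower circle. By~\eqref{eq:Gradient}, this gives
\[
\sum_Cr^{h(C)-1}B_C(u_C-tw_C,u_C)=\sum_Cr^{h(C)}B_C(u_C-tw_C,w_C).
\]
Let $\tilde z(v)=r^{h(v)/2}z(v)$, with restrictions $\tilde u_C$ and $\tilde w_C$, and put
\[
U=\sum_CB_C(\tilde u_C,\tilde u_C),\qquad W=\sum_CB_C(\tilde w_C,\tilde w_C),\qquad J=\sum_CB_C(\tilde w_C,\tilde u_C).
\]
Since $\tilde u_C$ and $\tilde w_C$ have disjoint supports, Lemma~\ref{lemma:Cycle}(1) turns the preceding identity into
\begin{equation}\label{eq:Energy}
U+re^{i\varphi}W=\sqrt r\,\big(e^{i\varphi}J-\overline J\big).
\end{equation}

Each circle has at most $2\ell$ crossings. So $\re U=\frac12\|\tilde z\|^2$, while $|W|$ and $|J|$ are at most $\frac\ell2\|\tilde z\|^2$. Thus~\eqref{eq:Energy} gives $1\leq\ell(r+2\sqrt r)$, which forces $r\geq1/(9\ell^2)$. The upper bound on $r$ follows from the symmetry of $F$.

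We turn to the argument of $t$. If two blocks are attached to the same side of $C$, then by planarity their crossings lie on disjoint arcs of $C$. By Lemma~\ref{lemma:Cycle}(4), we have $U=\sum_bU_b$ and $W=\sum_bW_b$, where $U_b$ and $W_b$ are formed from the restriction $\tilde z_b$ of $\tilde z$ to the block $b$.

We claim that $W_b=\overline{U_b}$. Regard $b$ as a plane graph. At a crossing $v$ of $b$, the direction of $\Gamma$ along the upper circle passes from a face $\beta(v)$ of $b$ to a face $\beta'(v)$. Along the lower circle it passes from $\beta'(v)$ to $\beta(v)$. As $b$ is connected, $\beta(v)$ is on the same side of the directed edge $v$ for every $v$. Since $\tilde z_b$ is a one-cycle, there is a function $\phi$ on faces with $\tilde z(v)=\phi(\beta(v))-\phi(\beta'(v))$. After deleting the crossings of other blocks, $\tilde z_b$ equals $\nabla(\phi\circ\beta)$ on upper circles and $-\nabla(\phi\circ\beta')$ on lower circles. Hence $U_b+W_b=\|\tilde z_b\|^2$. Both terms have real part $\frac12\|\tilde z_b\|^2$, so the claim follows.

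By Lemma~\ref{lemma:Cycle}(3), one of $U_b$ and $W_b$ lies in the closed convex sector $|\arg|\leq\frac\pi2-\frac\pi{\ell_0}$. By the claim both do, and so $U$ and $W$ are non-zero points of this sector. Multiply~\eqref{eq:Energy} by $e^{-i\varphi/2}$. The right side becomes purely imaginary. If $|\varphi|<2\pi/\ell_0$, the left side has positive real part, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Three}]
We use a standard criterion, see~\cite{Stanley}. All zeros satisfy $|\arg\zeta|\geq2\pi/3$. So $F$ is a positive multiple of a product of factors $t+a$ and $t^2+at+b$, where $a,b>0$ and, in the quadratic factors, $a^2\geq b$. Polynomials with positive log-concave coefficients are closed under multiplication.
\end{proof}

\section{Results on alternating knots}

Throughout this section, $D$ has valence at most $\ell$. Links are allowed, since they arise in an induction, and $\mu$ denotes the number of components.

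\subsection{Growth along the positive axis}

We first split the exponent in Crowell's formula into non-negative contributions from the circles. Assume $n\geq1$. Let $N_C$ be the set of crossings which lie on $C$ or on a Seifert circle to the right of $C$. For a state $T$, let $e_C(T)$ be the number of $v\in L(C)$ whose upper edge is in $T$. Put
\[
y_C(T)=\begin{cases}e_C(T)&\text{if }o\in N_C,\\ e_C(T)-1&\text{if }o\notin N_C,\end{cases}
\qquad\qquad Y(T)=\sum_Cy_C(T).
\]

\begin{lemma}\label{lemma:Grading}
We have $y_C\geq0$ and $F(t)=\sum_Tt^{Y(T)}$. The number of states with prescribed values of all the $y_C$ does not depend on the root.
\end{lemma}

\begin{proof}
An edge starting in $N_C$ lies on $C$ or on a circle to its right, unless it is the upper edge at a crossing of $L(C)$. A directed path can therefore leave $N_C$ only along such an upper edge, and so $y_C\geq0$. For the same reason, the number of edges of $T$ on $C$ and on the circles to its right is $|N_C|-1-y_C(T)$. This expresses $y_C$ in terms of the exponents $\alpha$ by a formula not involving $o$. The last assertion thus follows from Theorem~\ref{thm:Volume}.

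Exchange left with right and upper with lower, to define $N'_C$, $e'_C$ and $y'_C\geq0$. Then $\sum_C(e_C+e'_C)=n-1$. The root lies in both $N_C$ and $N'_C$ for the two circles through it, and in exactly one of them for every other circle. Hence
\[
\sum_C(y_C+y'_C)=(n-1)-(s-2)=d,
\]
and so $0\leq Y\leq d$. Now $Y$ differs from $u$ by a constant, and $F$ has degree $d$ with $F(0)\neq0$. So~\eqref{eq:Crowell} gives $F=\sum_Tt^{Y(T)}$.
\end{proof}

For $0<r\leq1$, give the state $T$ probability $r^{Y(T)}/F(r)$, and write $\E$ for the expectation. Then $\E Y=rF'(r)/F(r)$.

\begin{prop}\label{prop:Growth}
For $0\leq r\leq1$, we have $F'(r)/F(r)\geq d/(2\ell^3)$. In particular,
\[
\frac{c_1}{c_0}\geq\frac d{2\ell^3}\qquad\text{and}\qquad F(r)\geq\exp\Big(\frac{rd}{2\ell^3}\Big).
\]
\end{prop}

\begin{proof}
We may assume that $r>0$ and $n\geq1$. Consider the random walk on $\Gamma$ which takes the lower edge with probability $\frac1{1+r}$ and the upper edge with probability $\frac r{1+r}$. The probability of a state is proportional to the product of the transition probabilities of its edges. By Wilson's theorem~\cite{Wilson}, the path from $v$ to $o$ in a random state is distributed as the loop erasure of the walk started at $v$ and stopped at $o$.

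For $v,w\in L(C)$, let $H(v,w)$ be the probability that the walk started at $v^+$ first visits $L(C)$ at $w$. A visit at time zero counts. Put $q(v)=1-H(v,v)$.

By Lemma~\ref{lemma:Grading}, we may compute $\E y_C$ with any root. Take $o\in L(C)$, and let $v\in L(C)$ be different from $o$. The upper edge at $v$ survives loop erasure if the walk begins with it and reaches $o$ before returning to $v$. So
\[
\E y_C\geq\frac r{1+r}\sum_{v\in L(C),\ v\neq o}H(v,o).
\]
Average this over the at most $\ell$ choices of $o$, and sum over $C$. We obtain
\begin{equation}\label{eq:Mean}
\E Y\geq\frac r{2\ell}\sum_vq(v).
\end{equation}
It remains to show that $\sum_vq(v)\geq d/\ell^2$.

Fix $v\in L(C)$, and let $f(w)$ be the probability that the walk started at $w$ first visits $L(C)$ at $v$. Let $\mathcal S$ be the set of Seifert circles strictly to the left of $C$. Then
\begin{equation}\label{eq:Dirichlet}
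\frac12\sum_{C'\in\mathcal S}r^{h(C')}\|\nabla_{C'}f\|^2
=\sum_{C'\in\mathcal S}r^{h(C')}\sum_{w\in C'}f(w)\nabla_{C'}f(w)
=r^{h(C)+1}q(v).
\end{equation}
To see the second equality, collect the terms belonging to each crossing $w$. If both circles of $w$ are in $\mathcal S$, the two terms cancel, because $f$ is harmonic at $w$. If just one is in $\mathcal S$, then $w\in L(C)$ and that circle is the upper one. In this case $f(w)=0$ unless $w=v$.

Let $\Omega$ be the complementary region of the Seifert circles which contains $v$. It lies immediately to the left of $C$. Its other boundary circles belong to $\mathcal S$, and have level $h(C)$ or $h(C)+1$. As $r\leq1$, Equation~\eqref{eq:Dirichlet} shows that $\sum\|\nabla_{C'}f\|^2\leq2q(v)$, where the sum is over these other circles.

Let $Z_\Omega$ be the space of real functions on the crossings in $\Omega$ which have sum zero on each boundary circle. For $z\in Z_\Omega$, compute $\sum_wf(w)z(w)$ by upper circles and by lower circles. The circle $C$ contributes $z(v)$, and so
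\[
z(v)=\sum_{C'\subset\partial\Omega,\ C'\neq C}\pm B_{C'}\big(\nabla_{C'}f,\ z|_{C'}\big).
\]
By Lemma~\ref{lemma:Cycle}(2) and the Cauchy--Schwarz inequality,
\[
z(v)^2\leq\frac{\ell^2}4\cdot2q(v)\cdot2\|z\|^2=\ell^2q(v)\|z\|^2 .
\]
Thus the diagonal entry at $v$ of the orthogonal projection onto $Z_\Omega$ is at most $\ell^2q(v)$. Taking the trace gives $\dim Z_\Omega\leq\ell^2\sum_{v\in\Omega}q(v)$.

Suppose that $\Omega$ contains $n_\Omega$ crossings and has $s_\Omega$ boundary circles. The equations defining $Z_\Omega$ are dependent, since those of the upper circles and those of the lower circles have the same sum. So $\dim Z_\Omega\geq n_\Omega-s_\Omega+1$. There are $s+1$ regions, and hence
\[
\ell^2\sum_vq(v)\geq n-2s+(s+1)=d .
\]
Together with~\eqref{eq:Mean}, this proves the first assertion. The others follow by setting $r=0$ and by integrating.
\end{proof}

\subsection{Decay away from the positive axis}

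For $t=re^{i\varphi}$ with $0<r\leq1$, put
\[
\rho=\exp\Big(-\frac{r(1-\cos\varphi)}4\Big)\in[e^{-1/2},1].
\]
Since $|1+t|^2=(1+r)^2-2r(1-\cos\varphi)$, we have
\begin{equation}\label{eq:Rho}
|1+t|\leq\rho\,(1+r).
\end{equation}
A \emph{leaf} of a state $T$ is a crossing other than $o$ at which no edge of $T$ ends. Let $\lambda(T)$ be the number of leaves.

\begin{lemma}\label{lemma:Leaves}
If $n\geq 1$ and $\Gamma$ has no loops, then $|F(t)|\leq F(r)\,\E\big[\rho^{\lambda/1088}\big]$.
\end{lemma}

\begin{proof}
Let $I$ be a set of crossings other than $o$, no two of them adjacent, and let $\lambda_I(T)$ count the leaves of $T$ in $I$. At each of these leaves we may choose either outgoing edge, independently. The result is again a state, with the same leaves in $I$, because no edge joins two points of $I$. So the states fall into classes, each contributing a term $t^j(1+t)^{\lambda_I}$ to $F$. By~\eqref{eq:Rho},
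\[
|F(t)|\leq F(r)\,\E\big[\rho^{\lambda_I}\big].
\]

We average this over $I$. Mark each crossing other than $o$ independently with probability $\frac12$, and let $I$ consist of the marked crossings with no marked neighbor. In the undirected graph underlying $\Gamma$, a ball of radius two has at most $17$ vertices. So a given state $T$ has at least $\lambda(T)/17$ leaves at mutual distance three or more. These leaves belong to $I$ independently, each with probability at least $\frac1{32}$. Since $1-\rho\geq\frac12\log(1/\rho)$, the average of $\rho^{\lambda_I(T)}$ is at most
\[
\Big(1-\frac{1-\rho}{32}\Big)^{\lambda(T)/17}\leq\rho^{\lambda(T)/1088}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:FewLeaves}
If $n\geq2$ and $0<p\leq\frac12$, then $\sum_Tp^{2\lambda(T)}\leq2^{\mu-1}(1+p)^n$.
\end{lemma}

\begin{proof}
Let $S(T)$ be the set of crossings at which the number of incoming edges of $T$ is zero or two. There are $n-1$ edges in $T$, and at least one ends at $o$. So $\lambda(T)$ crossings have no incoming edge and $\lambda(T)-1$ have two, giving $|S(T)|=2\lambda(T)-1$.

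Travel along a component of the link. Two consecutive edges meet at an underpass, where they both start, or at an overpass, where they both end. At the underpass of $o$, and at the overpasses of the crossings in $S(T)$, both or neither belong to $T$. At every other passage, exactly one does. Hence $T$ is determined by $S(T)$ and by the status of one edge on each component. It follows that $\sum_Tp^{2\lambda(T)-1}\leq2^\mu(1+p)^n$. Now multiply by $p$.
\end{proof}

Define constants depending only on $\ell$ by
\[
r_0=\frac1{1944\,\ell^7},\qquad\eta=\frac{r_0}{2\ell^3},\qquad p=\frac\eta{36},\qquad\kappa=\frac\eta{4352\log(1/p)} .
\]
Note that $\kappa\leq\eta/8\leq\ell^{-3}$. Since $\ell\geq2$, the number $1/\kappa$ is bounded by a fixed power of $\ell$.

\begin{prop}\label{prop:Decay}
For every diagram of valence at most $\ell$, and every $t=re^{i\varphi}$ with $0<r\leq1$,
\[
|F(t)|\leq F(r)\,\rho^{\kappa d-(\mu-1)/2}.
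\]
\end{prop}

\begin{proof}
Suppose first that $r\leq r_0$, and put $R=9\ell^2$. By Theorem~\ref{thm:Zeros},
\[
\log\frac{F(t)}{c_0}=\frac{c_1}{c_0}t+\sum_{j\geq2}\beta_jt^j,\qquad\beta_j\in\R,\quad|\beta_j|\leq\frac{dR^j}j .
\]
We have $1-\cos j\varphi\leq j^2(1-\cos\varphi)$, and $\sum_{j\geq2}jx^j\leq6x^2$ for $0\leq x\leq\frac12$. So Proposition~\ref{prop:Growth} gives
\[
\log\frac{F(r)}{|F(t)|}\geq dr(1-\cos\varphi)\Big(\frac1{2\ell^3}-6R^2r\Big)\geq\frac{dr(1-\cos\varphi)}{4\ell^3}.
\]
That is, $|F(t)|\leq F(r)\rho^{d/\ell^3}$, which suffices.

For $r_0\leq r\leq1$ we use induction on $n$, the case $n=0$ being trivial. There are three cases.

\smallskip
\emph{Case 1: the Seifert graph has a bridge.} Smoothing that crossing splits $D$ into two alternating diagrams $D_1$ and $D_2$ of valence at most $\ell$, and the link is a connected sum of their links. Thus $F=F_{D_1}F_{D_2}$. Both $d$ and $\mu-1$ are additive, so the inequality follows by induction.

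\smallskip
\emph{Case 2: there is no bridge, and there is a path $C_1,C_2,C_3$ of three distinct vertices of degree two.} The two crossings $v$ and $v'$ of $C_2$ are on the same side of it, since otherwise they would be bridges. So $C_2$ bounds a bigon.

Let $D_1$ be obtained by changing the crossing $v$ and cancelling it against $v'$. This merges $C_1$, $C_2$ and $C_3$ into one circle with two crossings, and does not affect the other circles. Let $D_2$ be the oriented smoothing of $D$ at $v$. Both diagrams are connected and alternating, of valence at most $\ell$. The first has the same $d$ and $\mu$ as $D$. For the second, these numbers are $d-1$ and $\mu\pm1$.

The skein relation gives $F=\pm F_{D_1}\pm(1+t)F_{D_2}$. To find the signs, recall that $F(1)$ is the number of spanning trees of a checkerboard graph. Choose the graph in which $v$ and $v'$ are parallel edges. Then $D_1$ corresponds to deleting both, and $D_2$ to contracting $v$. So $F(1)=F_{D_1}(1)+2F_{D_2}(1)$, and both signs are positive. By induction and~\eqref{eq:Rho},
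\[
|F(t)|\leq F_{D_1}(r)\,\rho^{\kappa d-(\mu-1)/2}+(1+r)F_{D_2}(r)\,\rho^{1+\kappa(d-1)-\mu/2}.
\]
The second exponent is at least the first, because $\kappa\leq\frac12$. This gives the inequality for $D$.

\smallskip
\emph{Case 3: neither of the above holds.} If the Seifert graph is a cycle, then $n=2$ and $d=1$. Otherwise, suppressing the vertices of degree two leaves a graph of minimum degree at least three and first Betti number $d$. It has at most $3(d-1)$ edges, each made of at most three of the original ones. In either case $2\leq n\leq9d$. Also $\Gamma$ has no loops, since a loop would be a Seifert circle of degree one.

If $\mu-1\geq2\kappa d$, the assertion follows from $|F(t)|\leq F(r)$. Otherwise $2^{\mu-1}\leq e^{\eta d/4}$. We also have $(1+p)^n\leq e^{\eta d/4}$. Each state has probability at most $1/F(r)$, and $F(r)\geq e^{\eta d}$ by Proposition~\ref{prop:Growth}. So Lemma~\ref{lemma:FewLeaves} gives
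\[
\E\big[p^{2\lambda}\big]\leq e^{-\eta d/2}.
\]
Write $\rho^{1/1088}=p^{2\theta}$, so that $0\leq\theta\leq1$. By Lemma~\ref{lemma:Leaves} and Jensen's inequality,
\[
\frac{|F(t)|}{F(r)}\leq\E\big[p^{2\theta\lambda}\big]\leq e^{-\theta\eta d/2}=\rho^{\kappa d}.\qedhere
\]
\end{proof}

\subsection{The coefficients}

The remaining step is analytic. We follow the scheme used by Odlyzko and Richmond~\cite{OR} for high powers of a polynomial: a saddle point estimate for most coefficients, and a direct expansion for the first few.

\begin{lemma}\label{lemma:Saddle}
Let $F(t)=\sum_{k=0}^dc_kt^k$, with $c_k=c_{d-k}\geq0$ and $c_0>0$. Let $M\geq100$, and suppose that
\begin{enumerate}
\item every zero $\zeta$ of $F$ satisfies $|\zeta|\geq1/M$ and $|\arg\zeta|\geq1/M$;
\item $|F(re^{i\varphi})|\leq F(r)\exp\big(-dr(1-\cos\varphi)/M\big)$ for $0<r\leq1$ and all $\varphi$;
\item $d\geq M^{104}$.
\end{enumerate}
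Then $c_k^2>c_{k-1}c_{k+1}$ for $0<k<d$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $k\leq d/2$.

Suppose first that $k\geq8M^{32}$. The function $rF'(r)/F(r)$ vanishes at $0$ and equals $d/2$ at $1$. Choose $r\in(0,1]$ at which it equals $k$, and put $N=dr$. The function $\Phi(u)=\log F(re^u)$ is analytic for $|\im u|<1/M$, and
\[
\Phi'(u)=\sum_\zeta\frac{w_\zeta}{w_\zeta-1},\qquad w_\zeta=\frac{re^u}\zeta .
\]
For $|u|\leq1/(2M)$, hypothesis (1) gives $|w_\zeta|\leq2rM$ and $|w_\zeta-1|\geq\sin\frac1{2M}\geq\frac1{4M}$. So $|\Phi'|\leq8M^2N$ on this disk. As $\Phi'(0)=k$, it follows that $N\geq M^{30}$. For $|u|\leq1/(4M)$, Cauchy's estimates give
\[
|\Phi''(u)|\leq32M^3N,\qquad|\Phi'''(u)|\leq256M^4N .
\]

Put $\psi(\varphi)=e^{-ik\varphi}F(re^{i\varphi})/F(r)$. Since $\Phi''(0)$ is real, Taylor's formula shows that for $|\varphi|\leq1/(4M)$,
\[
|\log\psi(\varphi)|\leq16M^3N\varphi^2,\qquad|\im\log\psi(\varphi)|\leq43M^4N|\varphi|^3 .
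\]
Let $\varphi_0=(43M^4N)^{-1/3}$ and $\varphi_1=(16M^3N)^{-1/2}$, so that $\varphi_1\leq\varphi_0\leq1/(4M)$. Then $\re\psi>0$ for $|\varphi|\leq\varphi_0$, and $\re\psi\geq e^{-1}\cos1>\frac16$ for $|\varphi|\leq\varphi_1$. On $[-\pi,\pi]$ we have $1-\cos\varphi\geq\varphi^2/5$. So for $\varphi_0\leq|\varphi|\leq\pi$, hypothesis (2) gives
\[
|\psi(\varphi)|\leq\exp\Big(-\frac{N\varphi_0^2}{5M}\Big)\leq\exp\Big(-\frac{N^{1/3}}{M^5}\Big)\leq\exp(-N^{1/6}).
\]
Write $p_j=c_jr^j/F(r)$. Fourier inversion now yields
\begin{align*}
\pi(2p_k-p_{k-1}-p_{k+1})&=\int_{-\pi}^\pi\re\psi(\varphi)\,(1-\cos\varphi)\,d\varphi\\
&\geq\frac{\varphi_1^3}{45}-2\pi e^{-N^{1/6}}\ \geq\ N^{-2}-2\pi e^{-N^{1/6}}\ >\ 0 .
\end{align*}
Hence $p_k^2>p_{k-1}p_{k+1}$, which is the desired inequality.

Suppose now that $k<8M^{32}$, so that $k+1\leq m$, where $m=M^{33}$. Let $a=c_1/c_0$. Taking $\varphi=\pi$ and $r\to0$ in (2) gives $a\geq d/M$. By (1),
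\[
F(t)=c_0e^{at}\exp\Big(\sum_{j\geq2}\beta_jt^j\Big),\qquad|\beta_j|\leq\frac{dM^j}j .
\]
Write the last exponential as $1+\sum_{j\geq2}\gamma_jt^j$. Then
\[
c_i=c_0\frac{a^i}{i!}(1+\epsilon_i),\qquad\text{where}\quad\epsilon_i=\sum_{j=2}^i\gamma_j\frac{i!}{(i-j)!}a^{-j}.
\]
Put $x=Mm/a\leq M^{35}/d$. For $i\leq m$ we get
\[
|\epsilon_i|\leq\exp\Big(d\sum_{j\geq2}\frac{x^j}j\Big)-1\leq e^{dx^2}-1\leq2M^{-34}\leq\frac1{50m}.
\]
Therefore
\[
\frac{c_k^2}{c_{k-1}c_{k+1}}\geq\Big(1+\frac1m\Big)\Big(1-\frac4{50m}\Big)>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $M=8/\kappa$, which exceeds both $100$ and $9\ell^2$. Choose $A$ so that $M^{104}\leq\ell^A$ for all $\ell\geq2$. Hypothesis (1) of Lemma~\ref{lemma:Saddle} follows from Theorem~\ref{thm:Zeros}. Hypothesis (2) follows from Proposition~\ref{prop:Decay} with $\mu=1$. Hypothesis (3) holds because $d=2g\geq\ell^A$.
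\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HFK}]
By Theorem~\ref{thm:Main}, the $c_k$ are positive and the ratios $c_{k+1}/c_k$ decrease strictly. By symmetry, the product of $c_g/c_{g-1}$ and $c_{g+1}/c_g$ is one. Hence $c_g>c_{g+1}>\dots>c_{2g}$. By Theorem~1.3 of~\cite{OS}, these are the ranks in question. The second assertion is the contrapositive of Theorem~\ref{thm:Main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Braids}]
The closed braid has one Seifert circle for each strand. The crossings on one side of a circle are the occurrences of a single generator, so the valence is at most $\ell$. If there are $s$ strands, then $2g=n-s+1\geq s-1$. We may take $A$ to be an integer, and then $s>2\ell^A$ gives $g\geq\ell^A$.
\end{proof}

\section{Alternating links}\label{sec:Links}

The number of components entered the argument only through Proposition~\ref{prop:Decay}. We therefore have the following extension, with the same constant $A$.

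\begin{theorem}
Let $D$ be a diagram of a link with $\mu$ components, of valence at most $\ell$. If $d\geq\mu\ell^A$, then $c_k^2>c_{k-1}c_{k+1}$ for $0<k<d$.
\end{theorem}

\begin{proof}
We have $\mu\leq\kappa d$, so the exponent in Proposition~\ref{prop:Decay} is at least $\kappa d/2$. Thus Lemma~\ref{lemma:Saddle} applies with $M=8/\kappa$, as before.
\end{proof}

For links with more than one component, the factor $1+t$ of $F$ lets us go one step beyond Corollary~\ref{cor:Three}, with a weaker conclusion.

\begin{theorem}
If $D$ has at least two components and $\ell_0(D)\leq4$, then
\[
c_0\leq c_1\leq\dots\leq c_{\lfloor d/2\rfloor}.
\]
\end{theorem}

\begin{proof}
The Alexander polynomial of such a link vanishes at $1$, so $F(-1)=0$. By the symmetry of $F$, we can write
\[
F(t)=(1+t)^e\,t^m\,G(t+t^{-1}),
\]
where $e\in\{1,2\}$, $d=e+2m$, and $G$ is a real polynomial of degree $m$ with positive leading coefficient. By Theorem~\ref{thm:Zeros}, every zero $\zeta$ of $F$ has $\re\zeta\leq0$. The zeros $\zeta+\zeta^{-1}$ of $G$ then also have non-positive real part, and so $G$ has non-negative coefficients.

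Thus $F$ is a non-negative combination of the polynomials $t^{m-j}(1+t)^e(1+t^2)^j$, all of which are symmetric about degree $d/2$. The coefficients of $(1+t)(1+t^2)^j$ are the binomial coefficients $\binom ji$, each taken twice, so they are unimodal. Multiplication by $1+t$ preserves symmetry and unimodality, and the result follows.
\end{proof}

\end{document}
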